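# One shared resource: decidability by following the least path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulling and Nguyen proved that model checking Resource Agent Logic is decidable when there is one unbounded shared resource. Their proof goes through alternating Büchi pushdown systems. We give a short proof that uses no outside theorem. The solutions of the fixed-point equation of a temporal operator are the infinite paths of a finite graph. The least solution is found by deleting dead ends and then always moving to the least successor. This path must run into a cycle, so every truth set is ultimately periodic and computable.

## 1. Introduction

Resource Agent Logic (RAL) with shared resources is alternating-time temporal logic [2] in which actions consume and produce resources from a common pool. Nested modalities inherit the current content of the pool and may be negated. This distinguishes it from logics in which every modality starts with a fresh budget [1].

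The main theorem of Bulling and Nguyen [6] is that model checking RAL is decidable if only one resource is unbounded. They also observe that it is undecidable with two.

**Known proofs.** The proof in [6] encodes the model as a "compact" alternating Büchi pushdown system. It extends CTL model checking to such systems, simulates them by ordinary ones, and applies a theorem of Song and Touili [15]. After suitable encodings, the literature offers three other routes.

- *Saturation* computes the winning regions of pushdown games as alternating automata. It is due to Bouajjani, Esparza and Maler [3] and Cachat [7], and its correctness proof was simplified by Hague and Ong [10]. See [8] for a survey.
- Vester [16] reduces ATL on turn-based one-counter models to one-counter parity games, which Serre [14] solves using two-way alternating parity automata. For unit updates this gives the optimal bound, PSPACE.
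- The relevant fixed points are definable in the monadic second-order theory of $(\mathbb N,+1)$, so one can invoke Büchi's theorem [5].

Each route leaves the infinite-state difficulty to a theorem about automata. The most elementary one I know is saturation. Written out for RAL, it needs an encoding with single-symbol pops, alternating automata and their Boolean closure, soundness and completeness proofs for the saturation rule, and a dualisation for "always".

**What is new.** The theorem is that of [6], and the contribution here is the proof. All of the machinery above is replaced by Lemma 1, an observation about paths in a finite graph. It gives periodicity and the algorithm in one step, treats least and greatest fixed points alike, and handles arbitrary integer updates directly. The only other ingredient is the usual fixed-point description of the temporal operators, which we also prove. I have not seen this argument used for RAL or for one-counter games.

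**Credit.** The fixed-point description adapts that of ATL [2]. The graph of overlapping windows is the standard presentation of a shift of finite type [13], and it is folklore that a greedy path in a finite graph ends in a cycle. The closest earlier idea comes from simulation of one-counter nets [11, 12]. There, locality and repeated cross-sections show that the greatest simulation is periodic, and one then searches through periodic candidates. Periodicity arguments also appear for one-counter Markov decision processes [4] and for CTL on one-counter processes [9].

## 2. The theorem

A *model* has finite sets $\mathit{Agt}$ of agents, $Q$ of states and $\mathit{Act}$ of actions. Each agent has a nonempty set of available actions at each state. For a coalition $A\subseteq \mathit{Agt}$, let $d_A(q)$ be the set of its available joint actions at $q$, and let $\bar A=\mathit{Agt}\setminus A$. Joint actions $\alpha\in d_A(q)$ and $\beta\in d_{\bar A}(q)$ determine a next state $o(q,\alpha,\beta)$.

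Each action $x$ has an effect $t(x)\in\mathbb Z$ on the resource and consumes $\mathrm{cons}(x)=\max(0,-t(x))$. Both functions extend to tuples by summation. Additional bounded resources are stored in the state (see Section 6). Fix an integer
$$r\ge \max\bigl(1,\ |\mathit{Agt}|\cdot\max_x|t(x)|\bigr).$$

**Plays.** The set of *configurations* is $C=Q\times\mathbb N$. Opponents have priority in claiming the resource, so the amount needed to perform $\alpha\in d_A(q)$ is
$$\mathrm{cost}(q,\alpha)=\mathrm{cons}(\alpha)+\max_{\beta\in d_{\bar A}(q)}\mathrm{cons}(\beta)\le r .$$
If $n\ge\mathrm{cost}(q,\alpha)$, the *$\alpha$-successors* of $(q,n)$ are the configurations
$$\bigl(o(q,\alpha,\beta),\ n+t(\alpha,\beta)\bigr),\qquad \beta\in d_{\bar A}(q).$$
Otherwise $(q,n)$ has no $\alpha$-successors.

A *strategy* $s$ for $A$ maps each nonempty finite sequence of configurations to a joint action available to $A$ at its last state. A *play* of $s$ from $c_0$ is an infinite sequence $c_0c_1\dots$ in which each $c_{i+1}$ is an $s(c_0\dots c_i)$-successor of $c_i$. As in [6], only infinite sequences count as plays. Section 6 covers the other natural conventions.

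For a property $\Omega$ of infinite sequences of configurations, let $\mathrm{Win}_A(\Omega)$ be the set of configurations from which $A$ has a strategy all of whose plays satisfy $\Omega$. For $S,T\subseteq C$ we use three properties:

- $\mathbf X\,T$ means that $c_1\in T$.
- $\mathbf G\,S$ means that $c_i\in S$ for all $i$.
- $S\,\mathbf U\,T$ means that, for some $i$, we have $c_i\in T$ and $c_j\in S$ for all $j<i$.

**Formulas.** The formulas of RAL are
$$\varphi::=a\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle A\rangle\!\rangle\mathbf X\varphi\mid\langle\!\langle A\rangle\!\rangle\mathbf G\varphi\mid\langle\!\langle A\rangle\!\rangle\varphi\,\mathbf U\,\varphi .$$
Each formula has a truth set $[\![\varphi]\!]\subseteq C$. The model supplies the truth sets of the propositions $a$. Negation is complement and conjunction is intersection. Finally,
$$[\![\langle\!\langle A\rangle\!\rangle\psi\,\mathbf U\,\varphi]\!]=\mathrm{Win}_A\bigl([\![\psi]\!]\,\mathbf U\,[\![\varphi]\!]\bigr),$$
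and likewise for $\mathbf X$ and $\mathbf G$.

**Sets as words.** We identify $Y\subseteq C$ with the infinite word $Y_0Y_1\dots$ over $\Sigma=2^Q$, where $Y_n=\{q:(q,n)\in Y\}$. We put $Y_n=\emptyset$ for $n<0$.

A sequence $(u_n)_{n\ge0}$ is *$(k,p)$-periodic*, where $p\ge1$, if $u_{n+p}=u_n$ for all $n\ge k$. It is *ultimately periodic* if this holds for some $k$ and $p$. To give or compute such a sequence means to give or compute $k$, $p$ and its first $k+p$ terms. Finitely many such sequences have a common pair $(k,p)$: take the largest threshold and the product of the periods.

We allow any ultimately periodic sets as truth sets of propositions. Ordinary state labellings are the constant words. The regular labellings of [6] are also included, since regular languages over one letter are effectively ultimately periodic.

> **Theorem.** Given a model with one unbounded shared resource and a RAL formula $\varphi$, the set $[\![\varphi]\!]$ is ultimately periodic and can be computed. In particular, it is decidable whether $\varphi$ holds at a given configuration.

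## 3. Following the least path

Call a map $F:2^C\to2^C$ *local* if there is an ultimately periodic sequence of functions $f_n:\Sigma^{2r+1}\to\Sigma$ such that
$$F(Y)_n=f_n(Y_{n-r},\dots,Y_{n+r})\qquad\text{for all }Y\subseteq C\text{ and }n\ge0 .$$

**Lemma 1.** *If a local map $F$ has a least fixed point $Z$, then $Z$ is ultimately periodic and can be computed from $(f_n)$. The same holds for a greatest fixed point.*

*Proof.* Let $(f_n)$ be $(k,p)$-periodic. Define the *phase* of $n$ by $[n]=n$ for $n<k+p$ and $[n]=[n-p]$ otherwise. Then $f_n=f_{[n]}$ and $[n+1]=[[n]+1]$. Form the following finite directed graph.

- The vertices are the tuples $(i;w_{-r},\dots,w_r)$ with $0\le i<k+p$, $w_j\in\Sigma$ and $w_0=f_i(w_{-r},\dots,w_r)$.
- Such a vertex has an edge to every vertex of the form $([i+1];w_{-r+1},\dots,w_r,b)$ with $b\in\Sigma$.
- It is *initial* if $i=0$ and $w_j=\emptyset$ for all $j<0$.

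For $Y\subseteq C$ put $v_n(Y)=([n];Y_{n-r},\dots,Y_{n+r})$. This tuple is a vertex exactly when $Y_n=F(Y)_n$. Consecutive windows on a path overlap, so they spell a single word. Hence the infinite paths from initial vertices are exactly the sequences $v_0(Y),v_1(Y),\dots$ with $F(Y)=Y$.

Repeatedly delete vertices that have no successor. This destroys no infinite path, and afterwards every finite path extends to an infinite one. Order vertices of equal phase by componentwise inclusion.

Let $v$ be any remaining successor of $v_n(Z)$. The path $v_0(Z),\dots,v_n(Z),v$ extends to an infinite path, so $v=v_{n+1}(Y)$ for some fixed point $Y$. Since $Z\subseteq Y$, we get $v_{n+1}(Z)\le v$. Thus
$$v_{n+1}(Z)\text{ is the least remaining successor of }v_n(Z).$$
For the same reason, $v_0(Z)$ is the least remaining initial vertex.

We can therefore follow the path of $Z$ step by step. Each vertex determines the next, so the path cycles as soon as a vertex repeats. The middle letters of its vertices spell $Z$. For a greatest fixed point, reverse the inclusions. ∎

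## 4. The fixed-point equations

Fix a coalition $A$ and drop it from the notation. Define
$$\mathrm{Pre}(Y)=\{(q,n):\text{for some }\alpha\in d_A(q),\text{ all }\alpha\text{-successors of }(q,n)\text{ lie in }Y\}.$$
Let $D=\mathrm{Win}(\mathit{false})$. This is the set of configurations from which some strategy has no plays, because every branch meets an unaffordable action. Apart from $D$, the following equations are the usual ones for ATL.

**Lemma 2.** *For all $S,T\subseteq C$:*

(a) *$D$ is the least fixed point of $\mathrm{Pre}$.*

(b) *$\mathrm{Win}(S\,\mathbf U\,T)$ is the least fixed point of $Y\mapsto D\cup T\cup(S\cap\mathrm{Pre}(Y))$.*

(c) *$\mathrm{Win}(\mathbf G\,S)$ is the greatest fixed point of $Y\mapsto D\cup(S\cap\mathrm{Pre}(Y))$.*

(d) *$\mathrm{Win}(\mathbf X\,T)=\mathrm{Pre}(D\cup T)$.*

*Proof.* We use two observations.

1. Every set $\mathrm{Win}(\Omega)$ contains $D$. If no sequence starting at $c$ satisfies $\Omega$, then $c\in\mathrm{Win}(\Omega)$ if and only if $c\in D$.
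2. A strategy from $c$ amounts to a first action together with a strategy from each resulting successor. So $A$ can enforce "$c_1c_2\dots$ satisfies $\Omega$" from $c$ if and only if $c\in\mathrm{Pre}(\mathrm{Win}(\Omega))$.

By (1), $\mathrm{Win}(c_0\in T)=D\cup T$, and then (2) gives (d).

The observations also show that the sets in (a)–(c) are fixed points. For (a), use (2). For (b), note that every $c\in T$ is winning, and use (2) at $c\in S\setminus T$ and (1) at $c\notin S\cup T$. For (c), use (2) at $c\in S$ and (1) at $c\notin S$.

It remains to compare each set with an arbitrary fixed point $Y$ of its map.

(a) Outside $Y=\mathrm{Pre}(Y)$, every action has a successor outside $Y$. So from $c\notin Y$ every strategy has a play. Hence $D\subseteq Y$.

(b) Let $c\notin Y$ and let $s$ be any strategy. In $S\setminus Y$, every action has a successor outside $Y$. Starting at $c$, follow such successors under $s$, either forever or until reaching a configuration outside $S\cup Y$. In the second case that configuration is not in $D$, so the sequence extends to a play of $s$. Since $T\subseteq Y$, in both cases we obtain a play that violates $S\,\mathbf U\,T$. Hence $\mathrm{Win}(S\,\mathbf U\,T)\subseteq Y$.

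(c) In $Y\setminus D$, choose an action all of whose successors lie in $Y$. On first reaching $D$, switch to a strategy with no plays. Every play of this strategy from $Y$ stays in $Y\setminus D\subseteq S$. Hence $Y\subseteq\mathrm{Win}(\mathbf G\,S)$. ∎

## 5. Proof of the theorem

For each coalition $A$ we have $\mathrm{Pre}(Y)_n=g_n(Y_{n-r},\dots,Y_{n+r})$, where $g_n(w_{-r},\dots,w_r)$ is the set of states $q$ satisfying
$$\exists\alpha\in d_A(q):\quad n<\mathrm{cost}(q,\alpha)\quad\text{or}\quad\forall\beta\in d_{\bar A}(q):\ o(q,\alpha,\beta)\in w_{t(\alpha,\beta)} .$$
Costs are at most $r$, so $g_n=g_r$ for all $n\ge r$. This has two consequences.

- If $Y$ is $(k,p)$-periodic, then $\mathrm{Pre}(Y)$ is $(k+r,p)$-periodic and can be computed.
- If $E$ and $S$ are ultimately periodic, then $Y\mapsto E\cup(S\cap\mathrm{Pre}(Y))$ is local, with $f_n(w)=E_n\cup(S_n\cap g_n(w))$. In particular, $\mathrm{Pre}$ itself is local.

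Now use induction on $\varphi$. The truth sets of propositions are given. Negation and conjunction are computed letter by letter.

For a formula beginning with $\langle\!\langle A\rangle\!\rangle$, first compute $D$ by Lemma 2(a) and Lemma 1. The case of $\mathbf X$ then follows from Lemma 2(d) and the first consequence. In the cases of $\mathbf U$ and $\mathbf G$, Lemma 2(b,c) and the second consequence present the truth set as the least or greatest fixed point of an explicitly given local map. By Lemma 1 it is ultimately periodic and computable. ∎

## 6. Complements

**Bounded resources.** Any number of bounded resources can be added by storing their amounts in the state, as in [6, Section 2]. If a bounded resource does not suffice for $\alpha$ at $q$, set $\mathrm{cost}(q,\alpha)=\infty$. We still have $g_n=g_r$ for $n\ge r$, so the proof is unchanged.

**Unaffordable actions.** One may prefer that an unaffordable action count against the coalition. To model this, let such an action lead to a new absorbing state, with the counter unchanged. Let $C^\circ$ be the set of the original configurations, and take complements of truth sets within $C^\circ$. The map $\mathrm{Pre}$ is still local. Lemma 2 holds for any successor relation, and now $D=\emptyset$. So the theorem also holds when a play is lost if it blocks before its objective is met.

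One may further require that a strategy never block, even after reaching its target. For this, replace the target $T$ of $\mathbf X$ and $\mathbf U$ by $T\cap L$, where $L=\mathrm{Win}(\mathbf G\,C^\circ)$ is computed as above. This is correct because every play of a strategy that never blocks stays in $L$, and on reaching $T\cap L$ the coalition can switch to such a strategy.

**The printed definitions in [6].** At three points the printed definitions differ from their use in that paper's proof. We followed the proof.

- Consumption is printed as $\min(0,t)$ but is used as a nonnegative amount.
- The affordability condition is printed with all actions of the opponents, rather than the available ones. That reading changes only the numbers $\mathrm{cost}(q,\alpha)\le r$, so our proof covers it.
- The clause for $\mathbf X\varphi$ is printed with the old amount of resource at the new state. Under that reading, with $T=[\![\varphi]\!]$, observations (1) and (2) show that the $n$-th letter of the truth set is $g_n(D_{n-r}\cup T_n,\dots,D_{n+r}\cup T_n)$. This word is again ultimately periodic and computable.

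**An explicit bound.** Suppose that propositions depend only on the state and that $\varphi$ has $m$ coalition operators. Put $K=2^{(2r+1)|Q|}$. Then $[\![\varphi]\!]$ is $(k,p)$-periodic for some $k,p$ with
$$k+p\le(r+1)K^{2m}.$$

To see this, maintain one pair $(k,p)$ with $k\ge r$ that works for all sets computed so far, starting with $(r,1)$. The graph of Lemma 1 has at most $K(k+p)$ vertices, so the first repetition $v_{k'}(Z)=v_{k'+p'}(Z)$ has $k'+p'\le K(k+p)$. Equality of the two phases forces $k'\ge k$ and $p\mid p'$, so $(k',p')$ also works for the earlier sets. An application of $\mathrm{Pre}$ replaces $k$ by $k+r$, which at most doubles $k+p$. Each coalition operator takes two steps of these kinds, and the bound follows. We make no claim that the algorithm has optimal complexity.
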